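\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Oh}{\mathscr{O}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Var}{V}
\DeclareMathOperator{\GL}{GL}

\title[Logarithmic comparison beyond dimension three]{Logarithmic comparison and Bernstein--Sato roots for locally quasi-homogeneous divisors beyond dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

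\begin{abstract}
A locally quasi-homogeneous divisor in $\C^3$ satisfies the Logarithmic Comparison Theorem exactly when $-1$ is the only integer root of its Bernstein--Sato polynomial. We prove that this equivalence is false in every dimension $n\geq 4$. We construct a topologically trivial family of locally quasi-homogeneous divisors in $\C^4$, all satisfying the root condition, in which only the special member satisfies the comparison theorem.

Two rules that produce Bernstein--Sato roots in $\C^3$ also fail in $\C^4$. One uses the local cohomology of the Milnor algebra, the other uses linear vector fields. In $\C^5$ we find two locally quasi-homogeneous divisors with the same Bernstein--Sato polynomial, exactly one of which satisfies the comparison theorem.

Finally, for log canonical locally quasi-homogeneous divisors of any dimension we characterize the comparison theorem by a condition on mixed Hodge structures. The characterization fails for log canonical thresholds arbitrarily close to $1$.
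\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f\in R=\C[x_1,\dots,x_n]$ be reduced, with analytic divisor $D\subseteq X=\C^n$. We call $f$ and $D$ \emph{locally quasi-homogeneous} if near each point of $D$, in suitable analytic coordinates, the divisor is cut out by a polynomial that is homogeneous for some positive weights. Our subject is the extent to which the Bernstein--Sato polynomial $b_f(s)$ and the logarithmic data of such a divisor determine each other. Consider three conditions:
\begin{itemize}
\item[(L)] the \emph{Logarithmic Comparison Theorem} holds, that is, the inclusion $\Omega_X^\bullet(\log f)\subseteq\Omega_X^\bullet(\star f)$ is a quasi-isomorphism;
\item[(A)] the ideal $\ann_{\D_X}(1/f)$ is generated by operators of order one;
\item[(B)] the only integer root of $b_f(s)$ is $-1$.
\end{itemize}

Among locally quasi-homogeneous divisors, (L) holds for the free ones \cite{CNM} and for hyperplane arrangements \cite{BathArr}. Holland and Mond \cite{HM} decided it for isolated singularities. The comparison of the three conditions goes back to Torrelli \cite{Tor04}. Bath and M.~Saito \cite{BS} proved that, for locally quasi-homogeneous divisors, (L) implies both (A) and (B). They obtained the converses when a certain complex of $\D_X$-modules has cohomology only in top degree. This is the case for tame divisors, hence whenever $n\leq3$.

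In $\C^3$ the dictionary goes further. Suppose $f$ is quasi-homogeneous of degree $d$ for weights $w_i$, as well as locally quasi-homogeneous. Bath \cite{Bath} showed that
\begin{equation}\label{eq-rule1}
[H^0_\m(R/(\partial f))]_k\neq0\quad\Longrightarrow\quad b_f\Big(-\frac{k+\sum w_i}{d}\Big)=0,
\end{equation}
where $(\partial f)$ is the Jacobian ideal and $\m$ the irrelevant ideal. For homogeneous $f$, a theorem of Bath and Veys \cite[Theorem C]{BV}, which builds on Walther's work \cite{Wal}, gives
\begin{equation}\label{eq-rule2}
\text{every linear vector field killing $f$ is traceless}\quad\Longrightarrow\quad b_f(-n/d)=0.
\end{equation}
This is the first step in their proof of the Strong Monodromy Conjecture for these polynomials.

All of these statements make sense for every $n$. We show that none of them survives in dimension four. The main result concerns the implication (B) $\Rightarrow$ (L).

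\begin{theorem}\label{thm-main}
For $t\in\C$ let
\[
F_t=yv^5+(x^2+u^3)^3+t\,v^4xu^2(x^2+u^3)\in\C[x,u,v,y].
\]
\begin{enumerate}[label=(\alph*)]
\item Each $F_t$ is reduced, quasi-homogeneous, and locally quasi-homogeneous.
\item The germs of the $F_t$ at $0$ are all topologically right equivalent.
\item Each $F_t$ satisfies \textup{(B)}. In fact $b_{F_t}(s)/(s+1)$ has no integer root.
\item If $t=0$, then \textup{(L)} and \textup{(A)} hold. If $t\neq0$, then both fail.
\end{enumerate}
Consequently, \textup{(B)} and \textup{(L)} are equivalent for all locally quasi-homogeneous divisors in $\C^n$ if and only if $n\leq3$.
\end{theorem}

\noindent Here: (b) means that $F_t\circ\Phi_t=F_0$ for a germ of homeomorphism $\Phi_t$ of $(\C^4,0)$. Note the direction of the jump in (d): it is the general member of the family that fails. Whether the extra hypothesis in \cite{BS} could be dropped was, to our knowledge, undecided.

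Next we treat the two rules for roots.

\begin{theorem}\label{thm-roots}
The following forms in $R=\C[x,y,u,v]$ are reduced and locally quasi-homogeneous.
\begin{enumerate}[label=(\alph*)]
\item The quartic $p=x(u^3+v^3)+yu^2v$ has $[H^0_\m(R/(\partial p))]_3\neq0$, yet $b_p(-7/4)\neq0$.
\item The quintic $q=xu^4+yv^4+u^2v^2(u+v)$ is killed by no nonzero linear vector field, yet $b_q(-4/5)\neq0$. Explicitly,
\[
b_q(s)=(s+1)\prod_{j=2}^{6}\Big(s+\frac j4\Big).
\]
\end{enumerate}
So \eqref{eq-rule1} and \eqref{eq-rule2} fail for $n=4$, even if roots are taken modulo $\Z$.
\end{theorem}

One may then look for a different invariant that decides (L). For log canonical divisors, Hodge theory provides one in every dimension, with no freeness or tameness assumption.

\begin{theorem}\label{thm-lc}
Let $D$ be reduced and locally quasi-homogeneous, with $(X,D)$ log canonical. For $\mathfrak x\in D$ choose a reduced quasi-homogeneous local equation $g$, and put $U_{\mathfrak x}=\C^n\setminus\Var(g)$. Then for every $i$ the comparison map induces an isomorphism
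\[
H^i(\Omega^\bullet_{X,\mathfrak x}(\log f))\xrightarrow{\ \simeq\ }F^iH^i(U_{\mathfrak x},\C).
\]
Hence \textup{(L)} holds if and only if $H^i(U_{\mathfrak x},\C)$ is purely of Hodge type $(i,i)$ for all $i$ and all $\mathfrak x\in D$.
\end{theorem}

\noindent Here: $F^\bullet$ is Deligne's Hodge filtration. The proof is short once one has the extension theorem of Greb, Kebekus, Kov\'acs and Peternell \cite{GKKP}.

Our last result shows that no lower bound below $1$ on the log canonical threshold can replace log canonicity. It also shows that no condition whatsoever on $b_f(s)$ characterizes (L).

\begin{theorem}\label{thm-sharp}
Let $q$ be the quintic above. For $k\geq0$ and $a=5k+1$ set
\[
G_a=q^a+z_1^a+\dots+z_{4k}^a+z^5 .
\]
\begin{enumerate}[label=(\alph*)]
\item $G_a$ is reduced and locally quasi-homogeneous, and $\lct(G_a)=1-\frac{3}{10a}$.
\item $G_a$ satisfies \textup{(B)} and the Hodge type condition of Theorem \ref{thm-lc}, but not \textup{(L)}.
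\item $G_1=q+z^5$ has the same Bernstein--Sato polynomial as $u^4+v^4+z^5$, which satisfies \textup{(L)}.
\end{enumerate}
\end{theorem}

The larger question behind \eqref{eq-rule2} is the Strong Monodromy Conjecture for locally quasi-homogeneous divisors of arbitrary dimension. For arrangements it was recently proved in \cite{DY} and \cite{Wu}. We fall short of settling it. Our results show that the criterion used in $\C^3$ is unavailable from $\C^4$ on, but they give no counterexample to the conjecture; see Remark \ref{rmk-smc}.

\medskip

The paper is laid out as follows. Section 2 collects two tests for the cohomology of the logarithmic de Rham complex, along with the facts about monodromy that we use. Section 3 studies the family $F_t$ and proves Theorem \ref{thm-main}. Section 4 proves Theorem \ref{thm-roots}. Section 5 proves Theorems \ref{thm-lc} and \ref{thm-sharp}.

\section{Weights, Logarithmic Forms, and Monodromy}

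In this section $g\in R$ is reduced and quasi-homogeneous, and we work with analytic stalks at the origin. We allow arbitrary positive real weights $w_i$, normalized so that $g$ has weight $1$. Both $x_i$ and $dx_i$ have weight $w_i$, and $\partial_i$ has weight $-w_i$. The derivation $E=\sum w_ix_i\partial_i$ satisfies $E\bullet g=g$. We write $dx=dx_1\wedge\dots\wedge dx_n$.

\subsection{The Weight Zero Subcomplex}

Following K.~Saito \cite{KSaito}, a form $\beta/g$ with $\beta$ holomorphic is \emph{logarithmic} when $g$ divides $dg\wedge\beta$. Logarithmic forms are preserved by $d$, by the contraction $\iota_E$, and by wedging with $dg/g$. By Grothendieck's comparison theorem, $\Omega^\bullet_{X,0}(\star g)$ computes the cohomology of the complement of $\Var(g)$ in a small ball. Because the weights are positive, this is the cohomology of $\C^n\setminus\Var(g)$.

\begin{define}
Let $K_g^\bullet\subseteq\Omega^\bullet_{X,0}(\log g)$ be the subcomplex of logarithmic forms $\beta/g$ with $\beta$ a polynomial form of weight $1$.
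\end{define}

The following reduction is standard, cf.\ \cite{CNM}, \cite{HM}. We include the argument since we will use irrational weights.

\begin{lemma}\label{lem-weight}
The inclusion $K_g^\bullet\subseteq\Omega^\bullet_{X,0}(\log g)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Let $\beta/g$ be logarithmic, say $dg\wedge\beta=g\theta$. Expand $\beta=\sum\beta_k$ and $\theta=\sum\theta_k$ by weight, so that $dg\wedge\beta_k=g\theta_k$. For any bounded family of constants $c_k$, the series $\sum c_k\beta_k$ and $\sum c_k\theta_k$ converge. Thus $\sum c_k\beta_k/g$ is again logarithmic.

In particular, the logarithmic complex is the direct sum of $K_g^\bullet$ and the subcomplex of forms with $\beta_1=0$. The Lie derivative $d\iota_E+\iota_Ed$ multiplies $\beta_k/g$ by $k-1$. The set of weights that occur is discrete, so the numbers $1/(k-1)$ with $k\neq1$ are bounded. The Lie derivative is therefore a null-homotopic automorphism of the second summand, which must be acyclic.
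\end{proof}

The first test produces a top degree class. The use of traces of vector fields here follows \cite{Wal} and \cite{BV}.

\begin{proposition}\label{prop-top}
Suppose that $\sum w_i=1$ and that every weight $0$ derivation killing $g$ has divergence $0$. Then $dx/g$ is nonzero in $H^n(\Omega^\bullet_{X,0}(\log g))$.
\end{proposition}

\begin{proof}
The logarithmic $(n-1)$-forms are the forms $\iota_\delta dx/g$ where $\delta$ is a logarithmic derivation, and
\begin{equation}\label{eq-div}
d\Big(\frac{\iota_\delta dx}{g}\Big)=\Big(\dive\delta-\frac{\delta\bullet g}{g}\Big)\frac{dx}{g}.
\end{equation}
As $\sum w_i=1$, we have $dx/g\in K_g^n$, and $K_g^{n-1}$ corresponds to the $\delta$ of weight $0$. Each of these is a multiple of $E$ plus a weight $0$ derivation killing $g$. The right side of \eqref{eq-div} vanishes for the latter by assumption, and for $E$ because $\dive E=1$. So $K_g^{n-1}\to K_g^n$ is zero, and Lemma \ref{lem-weight} finishes the proof.
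\end{proof}

The second test shows that the cohomology is as small as possible.

\begin{proposition}\label{prop-sum}
Split the variables into two groups $x'$ and $x''$, and suppose that $g=g'(x')+g''(x'')$ with $g',g''\neq0$. Assume that no monomial form of weight $1$ involves variables, or their differentials, from both groups. Then the cohomology of $\Omega^\bullet_{X,0}(\log g)$ has basis $1,\ dg/g$.
\end{proposition}

\begin{proof}
Let $Z\subseteq K_g^\bullet$ be the kernel of $dg\wedge$. The identity
\[
\eta=\frac{dg}{g}\wedge\iota_E\eta+\iota_E\Big(\frac{dg}{g}\wedge\eta\Big)
\]
gives $K_g^\bullet=Z+\iota_EZ$. Take $\beta/g\in Z$. By assumption $\beta=\beta'+\beta''$, with $\beta'$ a form in $x'$ and $\beta''$ a form in $x''$. The part of $dg\wedge\beta=0$ that has weight $1$ in each group reads
\[
dg'\wedge\beta''+dg''\wedge\beta'=0 .
\]
This is an equality of two pure tensors in $\Omega^\bullet_{\C[x']}\otimes_\C\Omega^\bullet_{\C[x'']}$. Since $dg'$ and $dg''$ are nonzero, it forces $\beta'=\kappa\,dg'$ and $\beta''=\kappa\,dg''$ for a single constant $\kappa$. Thus $Z=\C\,dg/g$, and $K_g^\bullet=\C\oplus\C\,dg/g$ with zero differential.
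\end{proof}

\subsection{Monodromy}

\begin{define}
A polynomial $f$ is \emph{non-resonant} if at no point of $\Var(f)$ is $1$ an eigenvalue of the monodromy on the reduced cohomology of the Milnor fiber.
\end{define}

\begin{remark}\label{rmk-mon} \emph{(Standard facts about monodromy)}
\begin{enumerate}[label=(\alph*)]
\item If $f$ is non-resonant, the Wang sequence shows that at each point of $\Var(f)$ the cohomology of $\Omega_X^\bullet(\star f)$ has basis $1,\ df/f$.
\item If $f$ is non-resonant, then $b_f(s)/(s+1)$ has no integer root \cite[Theorem 1.2]{Tor09}.
\item For quasi-homogeneous $g'(x')$ and $g''(x'')$, the Milnor fiber of $g'+g''$ is homotopy equivalent to the join of the two Milnor fibers, compatibly with monodromy \cite{Oka}. So on reduced cohomology, the eigenvalues of the sum are the products of the eigenvalues of the summands.
\item The Milnor fiber of $f^a$ consists of $a$ copies of the Milnor fiber of $f$. The monodromy permutes them cyclically, and its $a^{\text{th}}$ power is the monodromy of $f$ on each copy.
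\item The numbers $e^{2\pi i\alpha}$, for $\alpha$ a root of $b_f(s)$, are the monodromy eigenvalues of $f$ at the points of $\Var(f)$ \cite{Kas}, \cite{Mal}. The order of each eigenvalue divides the multiplicity of $f$ along some divisor of any given log resolution.
\end{enumerate}
\end{remark}

\section{A Family in $\C^4$}

Throughout this section we abbreviate
\[
c=x^2+u^3,\qquad h=xu^2c,\qquad F_t=yv^5+c^3+t\,v^4h .
\]
Each $F_t$ has weight $1$ for
\begin{equation}\label{eq-weights}
(w_x,w_u,w_v,w_y)=\tfrac1{72}(12,\,8,\,5,\,47),
\end{equation}
and these weights add up to $1$.

The shape of $F_t$ is borrowed from Danielewski hypersurfaces. The derivation $v\partial_v-5y\partial_y$ kills $F_0$ and has nonzero divergence. The term $v^4h$ destroys this symmetry, while changing neither the topology nor local quasi-homogeneity.

\subsection{Local Structure}

We have
\[
\partial_yF_t=v^5,\qquad \partial_vF_t=5yv^4+4tv^3h,\qquad \partial_xF_t=6xc^2+tv^4\partial_xh .
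\]
The last formula gives an identity that we use twice:
\begin{equation}\label{eq-square}
h^2=\frac{xu^4}{6}\big(\partial_xF_t-tv^4\partial_xh\big).
\end{equation}

\begin{proposition}\label{prop-lqh}
Each $F_t$ is reduced and locally quasi-homogeneous.
\end{proposition}

\begin{proof}
At a critical point we have $v=0$, and then $d(c^3)=0$. So the critical locus is the surface $\Sigma=\{v=c=0\}$. In particular $F_t$ is reduced, and only the points $\mathfrak x\in\Sigma\setminus\{0\}$ need attention.

Let $t=0$. If $y(\mathfrak x)\neq0$, we absorb a fifth root of $y$ into $v$. If $(x,u)(\mathfrak x)\neq0$, we use $c$ as a coordinate. Hence at every point of $\Sigma$ there are coordinates in which
\begin{equation}\label{eq-normal}
F_0=g'+g'',\qquad g'\in\{yv^5,\ v^5\},\qquad g''\in\{(x^2+u^3)^3,\ x^3\}.
\end{equation}
These polynomials are quasi-homogeneous.

Let $t\neq0$ and $y(\mathfrak x)\neq0$. For $\sigma\in\C$ define
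\[
\delta_\sigma=\frac1{5y}\Big(h\,\partial_v-\frac{2\sigma}{3}v^3xu^4\,\partial_x+\frac{2\sigma^2}{3}v^2xu^4(\partial_xh)\,\partial_y\Big).
\]
By \eqref{eq-square},
\[
5y\,(\delta_\sigma\bullet F_\sigma)=h\,\partial_vF_\sigma-4\sigma v^3h^2=5yv^4h .
\]
Thus $\delta_\sigma\bullet F_\sigma=\partial F_\sigma/\partial\sigma$. Each $\delta_\sigma$ is holomorphic near $\mathfrak x$ and vanishes at $\mathfrak x$, because $h$ and $v$ do. We apply Moser's path method: integrating $-\delta_\sigma$ as $\sigma$ runs from $0$ to $t$ yields an analytic automorphism $\Psi$ of $(\C^4,\mathfrak x)$ with $F_t\circ\Psi=F_0$. So this case reduces to the previous one.

Finally, let $t\neq0$ and $y(\mathfrak x)=0$. Then $(x,u)(\mathfrak x)$ is a nonzero point of the cusp $c=0$. Near $\mathfrak x$, the function $txu^2$ is a unit and $c$ is part of a coordinate system. With $v_1=(txu^2)^{1/4}v$ and $y_1=(txu^2)^{-5/4}y$ we get
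\[
F_t=y_1v_1^5+c^3+v_1^4c .
\]
This is quasi-homogeneous for the weights $\frac16,\frac16,\frac13$ on $y_1,v_1,c$.
\end{proof}

\subsection{Topological Triviality}

We integrate a vector field of the kind used in the Kuiper--Kuo theorem.

\begin{proposition}\label{prop-triv}
For each $t$ there is a germ of homeomorphism $\Phi_t$ of $(\C^4,0)$ with $F_t\circ\Phi_t=F_0$.
\end{proposition}

\begin{proof}
We work on the unit polydisc, with $|\sigma|\leq|t|$, and write $C$ for constants depending only on $t$. By \eqref{eq-square} we have $|h|^2\leq C(|\partial_xF_\sigma|+|v|^4)$. Since $|\partial_yF_\sigma|=|v|^5$, it follows that
\begin{equation}\label{eq-estimate}
|v^4h|^2\leq C\big(|v|^3|\partial_xF_\sigma||\partial_yF_\sigma|+|v|^2|\partial_yF_\sigma|^2\big)\leq C|v|^2\big(|\partial_xF_\sigma|^2+|\partial_yF_\sigma|^2\big).
\end{equation}
On $\{v\neq0\}$ define the smooth vector field
\[
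\xi_\sigma=-v^4h\cdot\frac{\overline{\partial_xF_\sigma}\,\partial_x+\overline{\partial_yF_\sigma}\,\partial_y}{|\partial_xF_\sigma|^2+|\partial_yF_\sigma|^2}.
\]
It leaves $v$ constant, it satisfies $\xi_\sigma\bullet F_\sigma=-\partial F_\sigma/\partial\sigma$, and by \eqref{eq-estimate} its length is at most $C|v|$.

Integrate $\xi_\sigma$ as $\sigma$ runs along the segment from $0$ to $t$. A point moves by at most $C|v|$, so the flow $\Phi_t$ is defined at all points near $0$ with $v\neq0$, and $F_t\circ\Phi_t=F_0$ there. The same bound shows that $\Phi_t$ and the reverse flow extend continuously by the identity on $\{v=0\}$. On that hyperplane $F_t=F_0$.
\end{proof}

\begin{lemma}\label{lem-nonres}
Each $F_t$ is non-resonant.
\end{lemma}

\begin{proof}
Start with $t=0$ and the local forms \eqref{eq-normal}. The eigenvalues of $g'$ are fifth roots of unity. By Remark \ref{rmk-mon}.(d), the eigenvalues of $g''$ on reduced $H^0$ are the primitive cube roots of unity. Those on $H^1$ are cube roots of the eigenvalues of the cusp, which are the primitive sixth roots of unity. So on reduced cohomology every eigenvalue of $g''$ is an $18^{\text{th}}$ root of unity different from $1$. By Remark \ref{rmk-mon}.(c), $F_0$ is non-resonant.

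Vanishing cycles and their monodromy are invariant under topological right equivalence. By Proposition \ref{prop-triv}, $F_t$ satisfies the eigenvalue condition near $0$. The action of $\C^\star$ given by \eqref{eq-weights} moves each point of $\Var(F_t)$ arbitrarily close to $0$, so the condition holds everywhere.
\end{proof}

\subsection{The Comparison Theorem}

\begin{proposition}\label{prop-zero}
$F_0$ satisfies \textup{(L)}.
\end{proposition}

\begin{proof}
Away from $\Sigma$ the divisor is smooth and the claim is classical. By Lemma \ref{lem-nonres} and Remark \ref{rmk-mon}.(a), it suffices to check that Proposition \ref{prop-sum} applies to each local form \eqref{eq-normal}.

We choose new weights. The variables of $g''$ get their forced weights, which lie in $\frac1{18}\Z$. Unused coordinates get weight $2$, so they occur in no form of weight $1$. If $g'=v^5$, then $w_v=\frac15$. If $g'=yv^5$, we take $w_v=\epsilon$ and $w_y=1-5\epsilon$ with $\epsilon\in(0,\frac15)$ irrational.

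Suppose a monomial form of weight $1$ involves both groups. Then its weight in the variables of $g'$ lies in $(0,1)\cap\frac1{18}\Z$. In the first case this weight lies in $\frac15\Z$, which is impossible. In the second case it equals $i+(j-5i)\epsilon$ for integers $i,j$. Such a number is rational only if it is an integer, so this is impossible too.
\end{proof}

\begin{proposition}\label{prop-nonzero}
If $t\neq0$, then $F_t$ satisfies neither \textup{(L)} nor \textup{(A)} at the origin.
\end{proposition}

\begin{proof}
We use the weights \eqref{eq-weights}. The only monomials of weights $w_x$, $w_u$, $w_v$ are $x$, $u$, $v$ respectively. So a derivation of weight $0$ has the form
\[
\delta=\alpha x\partial_x+\beta u\partial_u+\gamma v\partial_v+P\partial_y,
\]
with $\alpha,\beta,\gamma\in\C$ and $P$ a polynomial. Suppose $\delta\bullet F_t=0$. Modulo $v$ this says $3c^2(2\alpha x^2+3\beta u^3)=0$, so $\alpha=\beta=0$. Modulo $v^5$ it now says $4t\gamma v^4h=0$, so $\gamma=0$. What remains is $Pv^5=0$. Hence $\delta=0$.

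By Proposition \ref{prop-top}, $H^4(\Omega^\bullet_{X,0}(\log F_t))\neq0$. By Lemma \ref{lem-nonres} and Remark \ref{rmk-mon}.(a), $H^4(\Omega^\bullet_{X,0}(\star F_t))=0$. So (L) fails.

The operators of order one that kill $1/F_t$ are the $\delta+(\delta\bullet F_t)/F_t$ with $\delta$ logarithmic. Let $I\subseteq\D_{X,0}$ be the left ideal they generate. A derivation $\delta$ acts on the right of $\Omega^4_{X,0}$ by minus its Lie derivative, so \eqref{eq-div} gives
\[
\Omega^4_{X,0}\otimes_{\D_{X,0}}\D_{X,0}/I\simeq H^4(\Omega^\bullet_{X,0}(\log F_t))\neq0 .
\]
On the other hand, (B) holds by Remark \ref{rmk-mon}.(b). By the Bernstein--Sato functional equation, $1/F_t$ then generates $\Oh_{X,0}(\star F_t)$. Therefore
\[
\Omega^4_{X,0}\otimes_{\D_{X,0}}\D_{X,0}/\ann(1/F_t)\simeq H^4(\Omega^\bullet_{X,0}(\star F_t))=0 .
\]
Thus $I\neq\ann(1/F_t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
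Part (a) is \eqref{eq-weights} and Proposition \ref{prop-lqh}. Part (b) is Proposition \ref{prop-triv}. Part (c) follows from Lemma \ref{lem-nonres} and Remark \ref{rmk-mon}.(b). Part (d) is Propositions \ref{prop-zero} and \ref{prop-nonzero}, together with the implication (L) $\Rightarrow$ (A) of \cite{BS}.

For $n\leq3$ the equivalence of (B) and (L) is in \cite{BS}. For $n>4$ we regard $F_1$ as a polynomial in $n$ variables. This changes neither its Bernstein--Sato polynomial nor, by \cite[Lemma 2.2]{CNM}, the cohomology of its logarithmic complex.
\end{proof}

\section{Bernstein--Sato Roots in $\C^4$}

In this section $R=\C[x,y,u,v]$, and we prove Theorem \ref{thm-roots}. For both $p$ and $q$, the derivatives in $x$ and $y$ are coprime binary forms in $u,v$. Hence both have the plane $\{u=v=0\}$ as critical locus, and both are reduced. Blowing up this plane gives a log resolution of each: on the blow-up, the equation of the strict transform has a nonvanishing derivative in $x$ or $y$ at every point.

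\subsection{The Quartic and Local Cohomology}

\begin{proposition}\label{prop-quartic}
The form $p=x(u^3+v^3)+yu^2v$ is locally quasi-homogeneous. The class of $uv^2$ is a nonzero element of $H^0_\m(R/(\partial p))$, and all roots of $b_p(s)$ lie in $\frac13\Z$.
\end{proposition}

\begin{proof}
View $p$ as a family of binary cubics parametrized by $(x,y)$, and fix a point $(x_0,y_0,0,0)\neq0$. The cubic at $(x_0,y_0)$ is nonzero. It is not a cube, since a cube without a $uv^2$ term is a multiple of $u^3$ or of $v^3$.

If this cubic has distinct roots, its $\GL_2$-orbit is open. A linear change of $u,v$ depending analytically on $(x,y)$ then turns $p$ into $u^3+v^3$.

Otherwise we may assume that the cubic is $u^2v$. The tangent space to its orbit consists of the cubics divisible by $u$, and $v^3$ spans a complement. So a linear change of $u,v$ depending analytically on $(x,y)$ turns $p$ into $u^2v+\rho(x,y)v^3$, with $\rho(x_0,y_0)=0$. Our pencil has no common factor, so it does not lie in that tangent space, and $d\rho\neq0$. Thus $\rho$ is a coordinate, and the local form is quasi-homogeneous for the weights $\frac38,\frac14,\frac14$ on $u,v,\rho$.

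The Jacobian ideals of both local forms contain $(u,v)^3$. So $uv^2$ lies in the Jacobian ideal at every point other than $0$. It is not a linear combination of
\[
u^3+v^3,\qquad u^2v,\qquad 3xu^2+2yuv,\qquad 3xv^2+yu^2,
\]
so it does not lie in $(\partial p)$. Finally, the multiplicities of $p$ on the log resolution are $1$ and $3$, and Remark \ref{rmk-mon}.(e) gives the claim on roots.
\end{proof}

\subsection{The Quintic and Linear Vector Fields}

Write $q=q_0+r$, where $q_0=xu^4+yv^4$ and $r=u^3v^2+u^2v^3$.

\begin{lemma}\label{lem-qlocal}
At each nonzero critical point there are coordinates in which $q$ equals $u^4+v^4$ or $u^4+yv^4+u^2v^3$. The first form occurs where $xy\neq0$. In particular, $q$ is locally quasi-homogeneous.
\end{lemma}

\begin{proof}
By symmetry assume $x\neq0$ at the point. Put $u_1=u+v^2/(4x)$. Modulo $v^4\cdot(u,v)$ we have $xu_1^4\equiv xu^4+u^3v^2$ and $u_1^2v^3\equiv u^2v^3$. Hence
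\[
q=xu_1^4+y_1v^4+u_1^2v^3,\qquad y_1\equiv y \bmod (u,v).
\]
If $y=0$ at the point, the coordinates $x^{1/4}u_1$, $x^{-1/6}v$, $x^{2/3}y_1$ give the second form. It is quasi-homogeneous for the weights $\frac14,\frac16,\frac13$ on $u,v,y$. If $y\neq0$, put $v_1=v+u_1^2/(4y_1)$. Then $q=x_1u_1^4+y_1v_1^4$ with $x_1,y_1$ units, and absorbing these units gives the first form.
\end{proof}

\begin{lemma}\label{lem-qsym}
No nonzero linear vector field kills $q$.
\end{lemma}

\begin{proof}
Let $\delta\bullet q=0$. Write $\delta=\delta_{-1}+\delta_0+\delta_1$, where $\delta_i$ raises the degree in $u,v$ by $i$. In degree $3$ we get $\delta_{-1}\bullet q_0=0$, which forces $\delta_{-1}=0$. In degree $4$ we then get $\delta_0\bullet q_0=0$, which forces
\[
\delta_0=\alpha(u\partial_u-4x\partial_x)+\beta(v\partial_v-4y\partial_y).
\]
In degree $5$ we get
\[
(3\alpha+2\beta)u^3v^2+(2\alpha+3\beta)u^2v^3+(\delta_1\bullet x)u^4+(\delta_1\bullet y)v^4=0 .
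\]
Thus $\alpha=\beta=0$ and $\delta_1=0$.
\end{proof}

To compute $b_q(s)$ we use M.~Saito's microlocal $b$-function \cite{MSaito}. Let $\delta_q$ be the delta function of the graph $\{t=q\}$, and put $\tau=-\partial_t$ and $s=-\partial_tt$. In the module $\Oh_X[\tau,\tau^{-1}]\delta_q$, the operators $s$ and $\tau$ commute with $\D_X$, and
\[
\partial_i\delta_q=(\partial_i\bullet q)\,\tau\delta_q,\qquad s\,\tau^k\delta_q=k\tau^k\delta_q+q\,\tau^{k+1}\delta_q .
\]
By \cite[Theorem 0.3]{MSaito}, $b_q(s)/(s+1)$ generates the ideal of polynomials $b(s)$ for which $b(s)\delta_q$ lies in $\sum_{i-j\geq1}\D_X\,t^i\partial_t^{\,j}\delta_q$. This submodule contains $\D_X\tau^{-1}\delta_q$.

\begin{proposition}\label{prop-bq}
We have $b_q(s)=(s+1)\prod_{j=2}^6(s+\frac j4)$.
\end{proposition}

\begin{proof}
By the classical formula for isolated quasi-homogeneous singularities, the right side is the Bernstein--Sato polynomial of $u^4+v^4$. It divides $b_q(s)$ by Lemma \ref{lem-qlocal}.

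For the reverse divisibility, let $P\in\C[u,v]$ be homogeneous of degree $j$. Assign to $P\tau^k\delta_q$ the \emph{level} $\nu=\frac{j+2}{4}-k$, and let $N_\nu$ be the $\D_X$-span of all such elements of level $\nu$. Since $\frac14(u\partial_u+v\partial_v)\bullet q=q+\frac14r$, we have
\[
(s+\nu)P\tau^k\delta_q=\tfrac14\,\partial_u\big(uP\tau^k\delta_q\big)+\tfrac14\,\partial_v\big(vP\tau^k\delta_q\big)-\tfrac14\,rP\tau^{k+1}\delta_q .
\]
All three terms on the right lie in $N_{\nu+1/4}$. So $(s+\nu)N_\nu\subseteq N_{\nu+1/4}$. As $\delta_q\in N_{1/2}$, we obtain
\[
\prod_{j=2}^6\Big(s+\frac j4\Big)\delta_q\in N_{7/4}.
\]

It remains to show $N_{7/4}\subseteq\D_X\tau^{-1}\delta_q$. A generator $P\tau^k\delta_q$ of level $\frac74$ has $\deg P=4k+5$ and $k\geq-1$. The case $k=-1$ is clear. If $k\geq1$, then $P=u^4P_1+v^4P_2$ for forms $P_1,P_2$ in $u,v$, and
\[
P\tau^k\delta_q=\partial_x\big(P_1\tau^{k-1}\delta_q\big)+\partial_y\big(P_2\tau^{k-1}\delta_q\big).
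\]
This lowers $k$ and preserves the level, so we may assume $k=0$ and $\deg P=5$. The Jacobian ideal $(\partial q)$ contains $u^4$, $v^4$, and
\[
(u\partial_u-4x\partial_x)\bullet q=3u^3v^2+2u^2v^3,\qquad (v\partial_v-4y\partial_y)\bullet q=2u^3v^2+3u^2v^3 .
\]
It therefore contains $P$. Writing $P=\sum a_i(\partial_i\bullet q)$ gives $P\delta_q=\sum a_i\partial_i\tau^{-1}\delta_q$, as required.
\end{proof}

Proposition \ref{prop-quartic}, Lemmas \ref{lem-qlocal} and \ref{lem-qsym}, and Proposition \ref{prop-bq} together prove Theorem \ref{thm-roots}.

\begin{remark}\label{rmk-smc} \emph{(The Strong Monodromy Conjecture)}
The log resolution of $q$ has numerical data $(1,1)$ and $(4,2)$. The only possible poles of its motivic zeta function are thus $-1$ and $-\frac12$, and both are roots of $b_q(s)$. So the candidate pole $-\frac45$, which arises from blowing up the origin, cancels although $q$ has no linear vector field to explain this. A proof of the conjecture for all locally quasi-homogeneous divisors will have to account for such cancellations.
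\end{remark}

\section{Log Canonical Divisors}

\subsection{A Hodge Theoretic Criterion}

We use two published results.

\begin{enumerate}[label=(\roman*)]
\item (\cite[Theorem 1.5]{GKKP}) Let $(P,\Delta)$ be a quasi-projective log canonical pair and $\pi:Y\to P$ a log resolution. Let $B$ be the largest reduced divisor contained in the preimage of the non-klt locus. Then each $\pi_\star\Omega^i_Y(\log B)$ is reflexive.
\item (\cite[\S3.2]{Del}) Let $Y$ be a smooth projective variety, $B\subseteq Y$ a normal crossing divisor, and $U=Y\setminus B$. The space $H^0(Y,\Omega^i_Y(\log B))$ depends only on $U$, consists of closed forms, and maps isomorphically onto $F^iH^i(U,\C)$.
\end{enumerate}

\begin{proposition}\label{prop-lc}
Let $g\in R$ be reduced and quasi-homogeneous, with $(\C^n,\Var(g))$ log canonical at $0$. Put $U=\C^n\setminus\Var(g)$. Then $K_g^\bullet$ has zero differential, and $K_g^i$ maps isomorphically onto $F^iH^i(U,\C)$.
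\end{proposition}

\begin{proof}
First we reduce to rational weights. The conditions that the monomials of $g$ have weight $1$, and that the finitely many monomial forms of weight $1$ have weight $1$, are linear over $\mathbb Q$. So the weights can be approximated by rational ones without changing $K_g^\bullet$. Rescale these to positive integers $m_1,\dots,m_n$ with no common factor. Then $K_g^i$ is the space of algebraic logarithmic $i$-forms invariant under the resulting action of $\C^\star$. This action also shows that the pair is log canonical on all of $\C^n$.

Let $P=\mathbb P(m_1,\dots,m_n,1)$, with last coordinate $x_0$, and let $\Delta=\{x_0g=0\}$. Then $P\setminus\Delta=U$. The pair $(\C^{n+1},\Var(x_0g))$ is log canonical, being a product of log canonical pairs. So are its restrictions to the slices $\{x_j=1\}$, because $\C^\star\times\{x_j=1\}\to\C^{n+1}$ is \'etale. The action on $\C^{n+1}\setminus\{0\}$ is free in codimension one. Hence the slices are finite covers of the charts of $P$ that are \'etale in codimension one. By \cite[Proposition 5.20]{KM}, $(P,\Delta)$ is log canonical.

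Choose a log resolution $\pi:Y\to P$ that is an isomorphism over $U$, and put $B=Y\setminus U$. The non-klt locus of $(P,\Delta)$ is $\Delta$. By (i), a regular form on $U$ is logarithmic along $B$ as soon as it is logarithmic at the generic points of $\Delta$.

Let $\eta\in K_g^i$. It is logarithmic along $\Var(g)$. Since $\eta$ is invariant, its pullback under the map $(x,x_0)\mapsto(x_j/x_0^{m_j})_j$ is
\[
\eta-\frac{dx_0}{x_0}\wedge\iota_{E'}\eta,\qquad E'=\sum m_jx_j\partial_j .
\]
So $\eta$ is logarithmic at the generic point of $\{x_0=0\}$ too. Thus $K_g^i\subseteq H^0(Y,\Omega_Y^i(\log B))$.

Conversely, let $\eta\in H^0(Y,\Omega_Y^i(\log B))$. Then $g\eta$ and $dg\wedge\eta$ are regular in codimension one on $\C^n$, hence regular. So $\eta$ is logarithmic along $g$. By (ii), $\C^\star$ acts on $H^0(Y,\Omega_Y^i(\log B))$. This action is trivial, because the space embeds in $H^i(U,\C)$ and $\C^\star$ is connected. Hence $\eta\in K_g^i$. The two spaces agree, and (ii) gives the proposition.
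\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lc}]
The isomorphism follows from Lemma \ref{lem-weight} and Proposition \ref{prop-lc}. So (L) holds at $\mathfrak x$ exactly when $F^iH^i(U_{\mathfrak x},\C)=H^i(U_{\mathfrak x},\C)$ for all $i$. The Hodge types $(a,b)$ occurring in $H^i$ of a smooth variety satisfy $a,b\leq i$ and are symmetric in $a$ and $b$. The equality therefore means that only the type $(i,i)$ occurs.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
(a) At a singular point of $\Var(G_a)$, the coordinates $z$ and $z_j$ all vanish, and hence so does $q$. In particular $G_a$ is reduced. At each zero of $q$, the function $q$ is either a coordinate, or one of the forms in Lemma \ref{lem-qlocal}, or the original quintic. So near each singular point $G_a$ is a sum of quasi-homogeneous polynomials in disjoint variables, and it is locally quasi-homogeneous.

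The log resolution of $q$ gives $\lct(q)=\frac12$. Log canonical thresholds add over sums in disjoint variables, as long as the total is at most $1$ \cite[Proposition 8.21]{Kol}. Using $a=5k+1$ we find
\[
\lct(G_a)=\frac1{2a}+\frac{4k}{a}+\frac15=1-\frac3{10a}.
\]

(b) By Proposition \ref{prop-bq} and Remark \ref{rmk-mon}.(d),(e), every monodromy eigenvalue of $q^a$ has order dividing $4a$. The same is true of each $z_j^a$. The eigenvalues of $z^5$ on reduced cohomology have order $5$, which is prime to $4a$. By Remark \ref{rmk-mon}.(c), $G_a$ is non-resonant. Thus (B) holds. Moreover, the cohomology of each $U_{\mathfrak x}$ is spanned by $1$ and $dg/g$, which have Hodge types $(0,0)$ and $(1,1)$.

Give $x,y,u,v$ the weight $\frac1{5a}$, each $z_j$ the weight $\frac1a$, and $z$ the weight $\frac15$. Then $G_a$ has weight $1$, and the weights add up to
\[
\frac4{5a}+\frac{4k}a+\frac15=1 .
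\]
Let $\delta$ be a derivation of weight $0$ killing $G_a$. Its divergence is a constant. Average $\delta$ over the finite group that multiplies each $z_j$ by an $a^{\text{th}}$ root of unity and $z$ by a fifth root of unity. The average still kills $G_a$ and has the same divergence. By invariance and weight it has the form
\[
\delta'+\sum_jc_jz_j\partial_{z_j}+c_0z\partial_z,
\]
where $\delta'$ is a linear vector field in $x,y,u,v$ and the $c_j$ are constants. Applying it to $G_a$ shows that all $c_j$ vanish and that $\delta'\bullet q=0$. By Lemma \ref{lem-qsym}, $\delta'=0$. So $\dive\delta=0$.

By Proposition \ref{prop-top}, the logarithmic complex of $G_a$ has nonzero top cohomology at the origin. The meromorphic complex has none, so (L) fails.

(c) By the Thom--Sebastiani formula \cite[Theorem 0.8]{MSaito}, the Bernstein--Sato polynomial of $f+z^5$, with $z$ a new variable, is determined by that of $f$. Proposition \ref{prop-bq} says that $q$ and $u^4+v^4$ have the same Bernstein--Sato polynomial. Hence so do $q+z^5$ and $u^4+v^4+z^5$.

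The polynomial $u^4+v^4+z^5$ is non-resonant by Remark \ref{rmk-mon}.(c). Proposition \ref{prop-sum} applies to it, because $\frac i4+\frac j5=1$ has no solution in positive integers. By Remark \ref{rmk-mon}.(a), it satisfies (L).
\end{proof}

\begin{thebibliography}{GKKP11}

\bibitem[Bat24a]{Bath} D.~Bath, \emph{Bernstein--Sato polynomials of locally quasi-homogeneous divisors in $\mathbb{C}^3$}, arXiv preprint, February 2024.

\bibitem[Bat24b]{BathArr} D.~Bath, \emph{Hyperplane arrangements satisfy (un)twisted logarithmic comparison theorems, applications to $\mathscr{D}_X$-modules}, Forum Math. Pi \textbf{12} (2024).

\bibitem[BS22]{BS} D.~Bath and M.~Saito, \emph{Twisted logarithmic complexes of positively weighted homogeneous divisors}, arXiv:2203.11716.

\bibitem[BV26]{BV} D.~Bath and W.~Veys, \emph{The Strong Monodromy Conjecture for a class of homogeneous polynomials in three variables}, arXiv:2602.20922.

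\bibitem[CNM96]{CNM} F.~J. Castro-Jim\'enez, L.~Narv\'aez-Macarro, and D.~Mond, \emph{Cohomology of the complement of a free divisor}, Trans. Amer. Math. Soc. \textbf{348} (1996), 3037--3049.

\bibitem[DY26]{DY} D.~Davis and R.~Yang, \emph{Multivariate $V$-filtrations and the Strong Monodromy Conjecture for hyperplane arrangements}, arXiv:2605.25314.

\bibitem[Del71]{Del} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[GKKP11]{GKKP} D.~Greb, S.~Kebekus, S.~J. Kov\'acs, and T.~Peternell, \emph{Differential forms on log canonical spaces}, Publ. Math. IH\'ES \textbf{114} (2011), 87--169.

\bibitem[HM98]{HM} M.~P. Holland and D.~Mond, \emph{Logarithmic differential forms and the cohomology of the complement of a divisor}, Math. Scand. \textbf{83} (1998), 235--254.

\bibitem[Kas83]{Kas} M.~Kashiwara, \emph{Vanishing cycle sheaves and holonomic systems of differential equations}, in: Algebraic Geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math. 1016, Springer, 1983, 134--142.

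\bibitem[Kol97]{Kol} J.~Koll\'ar, \emph{Singularities of pairs}, in: Algebraic Geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. 62, Part 1, Amer. Math. Soc., 1997, 221--287.

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational Geometry of Algebraic Varieties}, Cambridge Tracts in Math. 134, Cambridge Univ. Press, 1998.

\bibitem[Mal83]{Mal} B.~Malgrange, \emph{Polyn\^omes de Bernstein--Sato et cohomologie \'evanescente}, Ast\'erisque \textbf{101--102} (1983), 243--267.

\bibitem[Oka73]{Oka} M.~Oka, \emph{On the homotopy types of hypersurfaces defined by weighted homogeneous polynomials}, Topology \textbf{12} (1973), 19--32.

\bibitem[Sai80]{KSaito} K.~Saito, \emph{Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980), 265--291.

\bibitem[Sai94]{MSaito} M.~Saito, \emph{On microlocal $b$-function}, Bull. Soc. Math. France \textbf{122} (1994), 163--184.

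\bibitem[Tor04]{Tor04} T.~Torrelli, \emph{On meromorphic functions defined by a differential system of order 1}, Bull. Soc. Math. France \textbf{132} (2004), 591--612.

\bibitem[Tor09]{Tor09} T.~Torrelli, \emph{Intersection homology $\mathscr{D}$-module and Bernstein polynomials associated with a complete intersection}, Publ. Res. Inst. Math. Sci. \textbf{45} (2009), 645--660.

\bibitem[Wal17]{Wal} U.~Walther, \emph{The Jacobian module, the Milnor fiber, and the $D$-module generated by $f^s$}, Invent. Math. \textbf{207} (2017), 1239--1287.

\bibitem[Wu26]{Wu} L.~Wu, \emph{The strong monodromy conjecture for hyperplane arrangements}, arXiv:2605.25335.

\end{thebibliography}

\end{document}
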